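# Exact domains of non-conventional attractors and repellers in weakly coupled autogenerators with hard excitation

Claude

*Autonomous unpublished manuscript*

**Abstract** Two weakly coupled autogenerators with hard excitation can synchronize on stable beatings, represented by a limit cycle of a reduced phase flow. Computed phase portraits have shown that increasing the nonlinearity $k$ creates repellers, which eventually destroy this cycle. Here the problem is treated analytically for arbitrary dissipation $\lambda$. We prove that there is at most one cycle, necessarily stable, if $96k^2+8\lambda^2\le 9$, and no cycle if $64k^2+8\lambda^2\ge 9$. We find the exact threshold below which the beatings attract almost all initial states of the reduced flow. The birth of repellers and the final collision of cycles are proved for every $\lambda<3/4$. For weak dissipation, all cycles are counted at every $k$.

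## 1. Introduction

Synchronization is usually understood as a regime with constant amplitudes and a locked phase shift [1]. Manevitch, Kovaleva and Pilipchuk found another regime in generators with hard excitation, in which the excitation passes periodically from one generator to the other [2, 3]. In [4] they followed this regime numerically at $\lambda=0.1$. As $k$ grows, two repellers appear around the nonlinear local modes, join into one, and finally annihilate with the stable cycle. Such computations do not determine how many cycles exist or which parameters admit them. For example, the analytical condition for an attracting cycle quoted in [4], $\lambda<(1+\sqrt{1-4k^2})/2$, holds at $k=0.4$, $\lambda=0.1$, where the cycle has already disappeared.

Later studies interpreted the beatings as synchronization of modal amplitudes [5, 6]. They allow more general damping but omit the Duffing term, so that $k=0$. The same reduced flow, with time reversed, was obtained by Graefe and Liverani for a Bose–Hubbard dimer [7]. They found all its stationary points and reported a cycle in the domain with only two such points. That domain ends at $k=1/4$, although the cycle survives beyond it.

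The present work gives a global analysis with proofs. We use Dulac functions of the type developed by Cherkas [8, 9] and, for weak dissipation, the Pontryagin–Melnikov method [10, 11]. The main new ingredient is the family of functions (8). The resulting sequence of transitions is known locally from the symmetric Takens–Bogdanov bifurcation [10], but here it involves cycles of finite size.

## 2. Model and its reduction to a sphere

The model of [4] is

$$\frac{d^2u_j}{dt^2}+u_j+8\alpha\varepsilon u_j^3+2\beta\varepsilon(u_j-u_{3-j})+2\varepsilon(\gamma-4bu_j^2+8du_j^4)\frac{du_j}{dt}=0,\quad j=1,2. \tag{1}$$

Put $\psi_j=du_j/dt+iu_j=f_je^{i(1+\varepsilon\beta)t}$ and $\tau=2\beta\varepsilon t$, and let a dot denote $d/d\tau$. Averaging gives

$$2\beta\dot f_j=3i\alpha|f_j|^2f_j-(\gamma-b|f_j|^2+d|f_j|^4)f_j-i\beta f_{3-j}. \tag{2}$$

If $b^2=9\gamma d/2$, the manifold $|f_1|^2+|f_2|^2=N=2b/(3d)$ is invariant [2]. On it, set $f_1=\sqrt N\sin\theta\,e^{i\delta_1}$, $f_2=\sqrt N\cos\theta\,e^{i\delta_2}$ and $\Delta=\delta_2-\delta_1$. Then

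$$\dot\theta=\tfrac12(\sin\Delta-\lambda\sin4\theta),\qquad \sin2\theta\,\dot\Delta=\cos2\theta\cos\Delta+2k\sin4\theta, \tag{3}$$

where $k=3\alpha N/(8\beta)$ and $\lambda=N^2d/(8\beta)>0$. We take $k>0$ until Section 6.

Introduce $g=4k$, $\mu=2\lambda$ and

$$(x,y,z)=(\sin2\theta\cos\Delta,\ \sin2\theta\sin\Delta,\ \cos2\theta),\qquad s=z^2,\qquad w=s-\tfrac13 .$$

System (3) becomes a smooth field $X$ on the unit sphere:

$$\dot x=-gyz-\mu sx,\qquad \dot y=z(1+gx)-\mu sy,\qquad \dot z=-y+\mu z(1-s). \tag{4}$$

With respect to the area element $dS=dz\,d\Delta$,

$$\operatorname{div}X=\mu(1-3s)=-3\mu w. \tag{5}$$

By a *cycle* we mean any nonconstant periodic orbit. Its multiplier is $e^J$, where $J=\oint\operatorname{div}X\,d\tau$. It is *hyperbolic* if $J\ne0$.

*Location of cycles.* The integral of the conservative system, $H=x-gs/2$, satisfies

$$\dot H=-\mu s\ell,\qquad \ell=x+g(1-s)=H+g-gs/2. \tag{6}$$

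For $H>-g/2$ we have $\ell>0$. Hence the set $\mathcal T=\{H\le-g/2\}$ is positively invariant and contains every cycle. It lies in the hemisphere $x\le0$. The *disc* of a cycle is the one it bounds in this hemisphere.

Exchanging the generators gives the area-preserving symmetry $(y,z)\to(-y,-z)$. A cycle is called *large* if its disc contains the anti-phase mode $A=(-1,0,0)$, and *small* otherwise. Discs of equal area cannot be strictly nested. Therefore a large cycle is symmetric, whereas a small cycle and its mirror image have disjoint discs.

*Stationary points* (compare [4, 7]). At $A$ and at the in-phase mode $B=(1,0,0)$, the linearization has trace $\mu$, with determinants $1-g$ and $1+g$ respectively. The other stationary points lie in $\mathcal T$ and are given by

$$x=-g(1-s),\quad y=\mu z(1-s),\quad P(s)\equiv1-(1-s)(g^2+\mu^2s)=0,\quad 0<s<1.$$

Their trace is (5) and their determinant is $sP'(s)$. Define

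$$D=\frac{6g^2+2\mu^2-9}{27g^2}=-\frac{P(1/3)}{3g^2}. \tag{7}$$

The convex quadratic $P$ has $P(1)=1$, discriminant $(g^2+\mu^2)^2-4\mu^2$, and vertex $(1-g^2/\mu^2)/2$. This gives two cases.

- If $D>0$, exactly one root exceeds $1/3$. It gives two stable local modes $L_\pm$. Any other root in $(0,1)$ is below $1/3$ and gives saddles.
- If $D<0$, roots exceeding $1/3$ exist exactly when $\mu>3/2$ and $g^2+\mu^2\ge2\mu$. They give sink–saddle pairs, which merge at equality, so their total index is zero.

Accordingly, put

$$k_1(\lambda)=\begin{cases}\sqrt{(9-8\lambda^2)/96},&0<\lambda\le3/4,\\ \tfrac12\sqrt{\lambda(1-\lambda)},&3/4\le\lambda\le1,\\ 0,&\lambda\ge1.\end{cases}$$

For $k<k_1$ we have $D<0$, and all stationary points have $s<1/3$. For $k>k_1$ there is a pair of sinks.

## 3. Phase plane analysis at arbitrary dissipation

*A family of auxiliary functions.* Let $\eta=H/g+5/6$, so that $\mathcal T=\{\eta\le1/3\}$. For a continuously differentiable function $\Psi$, set

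$$V=yz+\mu\Big(\frac s6-\frac19\Big)+\frac{g^2\Psi(\eta)-1}{\mu}. \tag{8}$$

Write $\mathcal LF=\dot F-\frac23F\operatorname{div}X=\dot F+2\mu wF$. From (4) and $y^2=1-x^2-s$,

$$\mathcal L(yz)=x^2+gxs+2s-1+\tfrac13\mu yz,\qquad \mathcal Ls=-2yz+\tfrac43\mu s. \tag{9}$$

Combining these with (6), we obtain

$$\mathcal LV=x^2+gxs-\tfrac13+\tfrac2{27}\mu^2-gs\ell\,\Psi'+2g^2w\Psi .$$

Substituting $x/g=\eta-\frac23+\frac w2$ and $\ell/g=\eta-\frac w2$ gives $\mathcal LV=g^2Q$, where

$$Q=D+\eta^2-\eta-\tfrac13\eta\Psi'+w\Big[2\eta-\tfrac76+\big(\tfrac16-\eta\big)\Psi'+2\Psi\Big]+w^2\Big(\tfrac34+\tfrac12\Psi'\Big). \tag{10}$$

Both parameters enter $Q$ only through the additive constant $D$. This is why no smallness of dissipation will be needed.

Where $V\ne0$, the same identity reads

$$\operatorname{div}\big(|V|^{-3/2}X\big)=-\tfrac32g^2|V|^{-3/2}\,Q/V. \tag{11}$$

It has three standard consequences.

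(i) Where $Q$ has a strict sign, the curve $V=0$ is smooth and is crossed in one direction only. A cycle in such a region avoids this curve and has $J=-\frac32g^2\oint(Q/V)\,d\tau$.

(ii) The functions $Q$ and $V$ cannot both have strict signs throughout a closed region bounded by cycles. This follows from (11) and the divergence theorem.

(iii) If $J=0$, then $W=\exp\int_0^\tau\operatorname{div}X\,d\tau$ is periodic, and $\oint W^{-2/3}Q\,d\tau=0$.

We also need a geometric property of (8).

**Lemma.** *The function $V$ has no local minimum at a point where $x<0$ and $\Psi'<0$.*

*Proof.* By symmetry, it suffices to consider two cases.

If $z\ge0$ and $y\le0$, decrease $y$ at fixed $z$. Then $yz$ does not increase, while $x=-\sqrt{1-s-y^2}$ and $\eta$ strictly increase. Thus $V$ strictly decreases.

If $z>0$ and $y>0$, move along the level curve of $H$, with $x$ as parameter. On this curve $s=2(x-H)/g$ is linear and $y^2=1-x^2-s$ is strictly concave. Their geometric mean $yz$ is strictly concave, and hence so is $V$. ∎

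*The domain of a single cycle.*

**Theorem 1.** *If $96k^2+8\lambda^2\le9$, there is at most one cycle, and it is large, hyperbolic and stable. If $k<k_1(\lambda)$, this cycle exists and attracts the whole sphere except for a set of zero area. If $k>k_1(\lambda)$, no cycle has this attraction property.*

*Proof.* First let $D<0$. Then $g<2$, so $B$ is the only critical point of $H$ with $H\ge-g/2$, and $\mathcal T$ is a closed disc. Choose

$$\Psi=\tfrac56-3\eta+3\eta^2 .$$

In $\mathcal T$ we have $\Psi'\le-1$, and (10) becomes

$$Q=D-\eta^2-\tfrac34w^2(1-4\eta)\le D. \tag{12}$$

The inequality is clear for $\eta\le1/4$. For $1/4<\eta\le1/3$, the bound $w^2\le4/9$ gives $D-Q\ge(\frac13-\eta)(1-\eta)\ge0$.

On the boundary of $\mathcal T$ we have $\Psi=1/6$. Use $yz\le\sqrt{s(1-s)}$, the Cauchy–Schwarz inequality and $D<0$ to get

$$\mu V\le\frac\mu2\sqrt{1+\frac{\mu^2}{36}}-\frac{\mu^2}{36}-1+\frac{g^2}6<\frac\mu2\sqrt{1+\frac{\mu^2}{36}}-\frac34-\frac{\mu^2}{12}<0 .$$

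After squaring, the last inequality is $\mu^2<9/2$, which also follows from $D<0$.

Thus $\mathcal U=\mathcal T\cap\{V\ge0\}$ lies in the interior of $\mathcal T$. Its boundary is smooth and the field points outward there. Each component of $\mathcal U$ is a disc, because a hole would contain a negative minimum of $V$, contrary to the Lemma. Each component therefore has total index one.

At a stationary point in $\mathcal T$ we have $2\mu wV=g^2Q<0$. Hence $\mathcal U$ contains exactly those stationary points of $\mathcal T$ that have $s<1/3$. The total index in $\mathcal T$ is $2-\operatorname{ind}B=1$, and the points with $s>1/3$ contribute zero. It follows that $\mathcal U$ is a single disc containing $A$, and that $\mathcal T\setminus\mathcal U$ is an annulus.

By (i) and (ii), every cycle lies in this annulus and surrounds $\mathcal U$, and there is at most one. By (i), it has $J<0$.

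Now let $D=0$. In $\mathcal T$, the function (12) vanishes only at finitely many points. By (iii), all cycles are hyperbolic. They persist into the domain $D<0$, so the same conclusions hold.

Suppose that $k<k_1$. The closed annulus is positively invariant and contains no stationary point. By the Poincaré–Bendixson theorem, it contains a cycle, which attracts all its points. Every orbit other than $B$ enters $\mathcal T$. Otherwise (6) would put its limit set in $\{s\ell=0,\ -g/2\le H<1\}$, which contains no complete orbit.

It remains to consider the points that stay in $\mathcal U$ forever. They form a compact set on which $V>0$, and the flow maps this set into itself. By (11), the flow strictly expands the measure $V^{-3/2}dS$ there. The set therefore has zero area.

For $k>k_1$, the sinks have open basins, which proves the last assertion. ∎

*The domain without cycles.*

**Theorem 2.** *If $64k^2+8\lambda^2\ge9$, there are no cycles.*

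*Proof.* The condition means $D\ge2/27$. Choose

$$\Psi=\tfrac7{12}-\eta-\big(\max\{\eta,0\}\big)^2,$$

so that $\Psi'\le-1$ everywhere. Recall that $-\frac13\le w\le\frac23$. For $\eta\le0$, formula (10) gives

$$Q=D-\tfrac1{36}+\eta^2+\eta\big(w-\tfrac23\big)+\big(\tfrac w2-\tfrac16\big)^2\ge D-\tfrac1{36}.$$

For $\eta\ge0$, it gives

$$Q=D+\tfrac53\eta^2-\tfrac23\eta+\big(\eta-\tfrac14\big)\big(\tfrac23w-w^2\big).$$

The last factor ranges over $[-\frac13,\frac19]$. At the two ends of this range, $Q$ equals

$$D-\tfrac1{15}+\tfrac53\big(\eta-\tfrac3{10}\big)^2\qquad\text{and}\qquad D-\tfrac2{27}+\tfrac53\big(\eta-\tfrac16\big)^2 .$$

Hence $Q\ge D-2/27$ on the sphere, with equality only at finitely many points. As before, (iii) and persistence reduce the case $D=2/27$ to $D>2/27$. We may thus assume $Q>0$.

If $V>0$ on a cycle, the Lemma gives $V>0$ on its disc, contradicting (ii). So $V<0$ on every cycle.

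Suppose that a cycle exists. Then there is a closed region $\mathcal R$, bounded by cycles, that contains neither of $L_\pm$:

- If the cycle is large, symmetry puts $L_\pm$ on the same side of it. Take the other side.
- If it is small, its disc and the mirror disc each contain one of $L_\pm$, by the index theorem. Take the complement of their interiors.

Every stationary point in $\mathcal R$ has $w<0$, and therefore $V<0$. The set $\mathcal R\cap\{V\ge0\}$ is compact and positively invariant, and it contains neither stationary points nor cycles. By the Poincaré–Bendixson theorem, it is empty. Thus $V<0$ throughout $\mathcal R$, contradicting (ii). ∎

In particular, repellers can exist only in the band

$$\sqrt{\frac{9-8\lambda^2}{96}}<k<\sqrt{\frac{9-8\lambda^2}{64}} . \tag{13}$$

## 4. Birth of repellers and their collision with the attractor

**Theorem 3.** *Let $0<\lambda<3/4$.*

*(a) At $k=k_1$, both local modes undergo a nondegenerate subcritical Hopf bifurcation. A small repeller surrounds each of them for $k$ slightly above $k_1$.*

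*(b) Let $k_3$ be the supremum of the values of $k$ that admit a large hyperbolic stable cycle. Then $k_3$ lies in the band (13). For $k$ slightly below $k_3$, such a cycle coexists with a large hyperbolic repeller. The two merge and disappear at $k_3$.*

*Proof.* (a) At $k_1$ we have $D=0$, $g^2>3/4$ and $P'(1/3)=g^2-\mu^2/3>0$. Since $\partial P/\partial g<0$, the root crosses $1/3$ upward with nonzero speed. The eigenvalues thus cross the imaginary axis transversally, from right to left.

At the bifurcation the local modes have $\eta=w=0$. The pair $(\eta,w)$ gives local coordinates there, because $yz\neq0$. For the function $V$ used in Theorem 1, we find $\mu V=g^2/3-1/4>0$ at these points. By (11) and (12), $\operatorname{div}(V^{-3/2}X)$ is at least a positive multiple of $\eta^2+w^2$ nearby.

Integrate this divergence over the region bounded by one turn of a spiral of radius $r$ and a radial segment. The outward flux through the segment is at least a positive multiple of $r^4$, while the speed there is of order $r$. The outward displacement per turn is therefore at least a positive multiple of $r^3$. Hence the first Lyapunov coefficient is positive.

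(b) By Theorems 1 and 2, $k_1\le k_3<\infty$. Hyperbolic cycles persist, so there are large cycles $\Gamma_n$ with $J<0$ whose parameters increase strictly to $k_3$.

At $k_3$, the local modes are either sinks or the weakly repelling foci of part (a). Each is surrounded by a small closed transversal, which $\Gamma_n$ cannot cross for large $n$. Surround the remaining stationary points by small neighbourhoods in which $\operatorname{div}X$ has a positive lower bound. Cover the rest of the sphere by finitely many flow boxes.

A cycle crosses each box at most once, so the time that $\Gamma_n$ spends in the boxes is uniformly bounded. Since $J<0$, the time spent in the neighbourhoods is also bounded, and $\Gamma_n$ cannot lie entirely in them. A subsequence therefore converges to a large cycle $\Gamma$ with $J\le0$. If $J<0$, this cycle would persist beyond $k_3$. Hence $J=0$, and Theorems 1 and 2 put $k_3$ in (13).

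Let $\delta(\rho,g)$ be the displacement of the return map near $\Gamma$. Up to a nonzero factor, $\partial\delta/\partial g$ on $\Gamma$ equals $\oint W^{-1}X\wedge\partial_gX\,d\tau$ [11]. In the coordinates $(z,\Delta)$ we have $\partial_gX=(0,z)$, so the wedge product is $z\dot z=\dot w/2$. Integration by parts gives

$$\oint W^{-1}\dot w\,d\tau=-3\mu\oint W^{-1}w^2\,d\tau\ne0 .$$

The nearby cycles thus form an analytic curve $g=G(\rho)$, along which $e^J-1=-G'\,\partial\delta/\partial g$.

On a side of $\Gamma$ containing infinitely many $\Gamma_n$, we have $G<4k_3$ and $J<0$. If $G'$ kept its sign on the other side, hyperbolic stable cycles would exist beyond $k_3$. Therefore $G$ has a strict maximum at $\Gamma$, and $J>0$ on the other side. ∎

## 5. The complete sequence of transitions at weak dissipation

**Theorem 4.** *There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$, the following table lists all cycles.*

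| Nonlinearity | Cycles |
|---|---|
| $0<k\le k_1$ | one large stable cycle |
| $k_1<k<k_2$ | one large stable cycle and two small repellers |
| $k=k_2$ | one large stable cycle, surrounding a figure-eight separatrix |
| $k_2<k<k_3$ | one large stable cycle, surrounding one large repeller |
| $k=k_3$ | one large double cycle |
| $k>k_3$ | none |

*All cycles except the double one are hyperbolic. The thresholds satisfy*

$$k_2=\tfrac13+O(\lambda^2),\qquad k_3=k_*+O(\lambda^2),$$

*where $k_*\in(1/3,3/8)$ is determined by (17) below.*

*Proof.* By Theorems 1 and 2, only $6/5\le g\le3/2$ needs to be considered.

*Conservative system.* At $\mu=0$, the level $H=h$ projects into the circle

$$(x+1/g)^2+y^2=r^2=2(h-h_0)/g,\qquad h_0=-(g^2+1)/(2g).$$

The level consists of two small orbits for $h_0<h<-1$, a figure-eight for $h=-1$, and one large orbit for $-1<h\le-g/2$.

In this section, $\oint$ denotes integration over the part $z>0$ of the level, and $T=\oint d\tau$. By (5), (6) and the divergence theorem, the first-order increment of $H$ is $\mu I(h)$, where

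$$I=-\oint s\ell\,d\tau=\iint_{H<h,\ z>0}(1-3s)\,dS .$$

Differentiating the area integral gives

$$I'=\oint(1-3s)\,d\tau,\qquad \frac{\partial I}{\partial g}=\frac12\oint s(1-3s)\,d\tau. \tag{14}$$

On the separatrix, $s=4g^{-2}(g-1)\operatorname{sech}^2(\sqrt{g-1}\,\tau)$. Therefore

$$I(-1)=\frac{8(g-1)^{3/2}(4-3g)}{3g^3}. \tag{15}$$

Also $I'\to+\infty$ as $h\to-1$, because of the slow passage near $A$. Finally, $I(-g/2)<0$, since $\ell\ge0$ on that level.

*Small orbits.* Since $dS=dx\,dy/z$, the ratio $I/(\pi r^2)$ is the mean of $1/z-3z$ over a disc of radius $r$ with fixed centre. This function has a positive definite Hessian in $(x,y)$. Its mean is therefore even in $r$, with positive second derivative. At $r=0$ the mean has the sign of $3-2g^2$.

Together with (15), this shows that $I$ has a zero in $(h_0,-1)$ exactly when $\sqrt{3/2}<g<4/3$. The zero is unique and has $I'>0$.

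*Large orbits.* At $\mu=0$, the first identity in (9) becomes

$$\frac{d(yz)}{d\tau}=h^2-1+cs-\tfrac32gs\ell,\qquad c=2+\tfrac72gh+\tfrac32g^2 .$$

Integrating and using (14), we find

$$cI'=a(h)T+\tfrac92gI,\qquad a(h)=3h^2+\tfrac72gh+\tfrac32g^2-1. \tag{16}$$

At a zero of $I$ we have $c\oint s\,d\tau=(1-h^2)T$. Thus $c>0$, and $I'$ has the sign of $a$.

To locate the zeros, let $s_m$ be the maximum of $s$ on the orbit. Then

$$\dot z^2=(s_m-s)\big[1+gh+\tfrac14g^2(s_m+s)\big].$$

With $s=s_m\sin^2\vartheta$, the weight $d\tau/d\vartheta$ decreases with $s$. Chebyshev's integral inequality gives

$$\frac{\oint s^2d\tau}{\oint s\,d\tau}\le s_m\frac{\int_0^\pi\sin^4\vartheta\,d\vartheta}{\int_0^\pi\sin^2\vartheta\,d\vartheta}\le\frac34 .$$

At a zero of $I$, the left side equals $2(h+g)/g$. All zeros therefore lie in $h\le-5g/8$, where $a'<0$.

At a multiple zero, differentiating (16) gives $cI''=a'T<0$. Such a zero is a nondegenerate maximum. Moreover, $I$ cannot be negative between consecutive zeros $h_1<h_2$, since that would require $a(h_1)\le0\le a(h_2)$. Consequently any two consecutive zeros satisfy $I'(h_1)>0>I'(h_2)$, and there are at most two zeros.

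For $g\le4/3$, the function $I$ is positive just above $h=-1$. It then has exactly one zero in $(-1,-g/2)$, with $I'<0$.

For $g>4/3$, it is negative at both ends of $[-1,-g/2]$. Let $M(g)$ be its maximum on this interval. There are two simple zeros if $M>0$, one double zero if $M=0$, and none if $M<0$. We have $M(4/3)>0$. At $g=3/2$ the quadratic $a$ is positive everywhere, whereas the last zero of $I$ would require $a\le0$. Hence $M(3/2)<0$. Whenever $M=0$, formula (14) gives

$$M'(g)=-\tfrac32\oint w^2d\tau<0 .$$

So $M$ vanishes at exactly one value $g=4k_*$.

*Dissipative system.* Identify mirror points of the sphere. Take a transversal that starts at $L_+$, depends analytically on the parameters, and at $\mu=0$ runs along $y=0$ slightly past the pole. For small $\mu$, the cycles correspond to the fixed points of its increasing return map $\Pi$.

Use the flux $\rho$ of $X$ as the coordinate on the transversal. Then $\rho=h-h_0$ at $\mu=0$, and $\Pi'=\exp\int\operatorname{div}X\,d\tau$. There are three zones.

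1. Away from $h_0$ and $-1$, the function $(\Pi-\rho)/\mu$ is analytic and equals $I$ at $\mu=0$. Simple zeros persist. The double zero has $I''<0$ and $\partial I/\partial g<0$, so it gives a single fold curve $k_3(\lambda)$.

2. Near $L_+$, use the signed radius $r$ instead. The displacement divided by $\mu r$ is analytic and equals $I/(gr^2)$ at $\mu=0$. It therefore remains strictly convex for small $\mu$. Its value at $r=0$ has the sign of the trace at $L_+$, and each cycle gives one positive and one negative zero. This zone thus contains at most one cycle, a hyperbolic repeller, and only when $k>k_1$.

3. Near $h=-1$, the map $\Pi$ extends continuously by sending the point $\rho_s$ of the stable separatrix to the point $\rho_u$ of the unstable one. In a neighbourhood independent of $\mu$, the slow passage near $A$ gives $\Pi'>1$ for $\rho\ne\rho_s$. Thus $\Pi-\rho$ is strictly increasing and has at most one zero there. This zero is a small repeller if $\rho_u>\rho_s$, a separatrix loop if $\rho_u=\rho_s$, and a large repeller if $\rho_u<\rho_s$. By Melnikov's theorem [10], $(\rho_u-\rho_s)/\mu$ is smooth and equals $I(-1)$ at $\mu=0$. By (15), it vanishes on a single curve $k_2(\lambda)$, with $k_2(0)=1/3$.

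In each zone, existence follows from the signs of the displacement at its ends. Compactness of the interval of $g$ gives a common $\lambda_0$, which proves the table. Finally, (4) is invariant under $(y,\tau,\mu)\to(-y,-\tau,-\mu)$. The smooth functions $k_2$ and $k_3$ are therefore even in $\lambda$. ∎

*Remark.* The large conservative orbits are $z=\sqrt{s_m}\operatorname{cn}(\sqrt\Omega\,\tau\,|\,m)$, where

$$1+gh=\Omega(1-2m),\qquad g^2s_m=4m\Omega,\qquad 1-h^2=\Omega(1-m)s_m .$$

In terms of the complete elliptic integrals $K(m)$ and $E(m)$, the condition $c\oint s\,d\tau=(1-h^2)T$ for $I=0$ becomes

$$\Omega=\frac{2m-1}3+\frac{2m(1-m)K}{3\,[E-(1-m)K]},\qquad g^2=(1-\Omega)^2+4m\Omega. \tag{17}$$

Thus $4k_*$ is the largest value of $g$ on this curve, with $0<m<1$ and $\Omega>0$. Hand evaluation from tabulated $K$ and $E$ puts the maximum near $m=0.85$ and gives $k_*\approx0.347$. This decimal value is not used in the proofs.

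## 6. Soft nonlinearity and stability in the original system

System (4) is invariant under $(x,g)\to(-x,-g)$. All results therefore hold for soft nonlinearity, with $k$ replaced by $|k|$ and the modes $A$ and $B$ interchanged. At $k=0$, the equation $\dot x=-\mu sx$ leaves only the known cycle $x=0$, which exists for $\lambda<1$ [2, 5].

Stability on the sphere does not by itself imply stability against changes of the total excitation. Put $\nu=(|f_1|^2+|f_2|^2)/N$, and define $(x,y,z)$ from the normalized amplitudes. System (2) gives

$$\dot\nu=-\mu\nu(\nu-1)(\nu-2+3s\nu).$$

The linearization at $\nu=1$ has coefficient $\mu(1-3s)$, which is exactly the divergence (5). Hence *both* nontrivial multipliers of a cycle in the three-dimensional slow flow equal $e^J$. Hyperbolic stable cycles also attract transversally, and hyperbolic repellers also repel transversally. Each of them persists under small violations of the relation $b^2=9\gamma d/2$.

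We now use the averaging theorem for invariant tori [12]. Let $d\xi/d\chi=\varepsilon F(\chi,\xi,\varepsilon)$ be smooth and periodic in $\chi$, and suppose that its average has a cycle whose nontrivial multipliers are off the unit circle. Then, for small $\varepsilon>0$, the system has a nearby invariant two-dimensional torus with the same stability.

On our cycles, $|f_1-f_2|^2=N(1-x)>0$. Therefore $\chi=\arg(\psi_1-\psi_2)$ can serve as the independent variable, which brings (1) to the required form. Every hyperbolic cycle found above thus gives an attracting or repelling invariant torus of the original equations (1) for sufficiently small $\varepsilon$.

## 7. Conclusions

Non-conventional synchronization attracts almost all states of the reduced system for $|k|<k_1(\lambda)$, and this threshold is exact. Repellers are confined to the explicit band (13), beyond which there are no cycles. For every $\lambda<3/4$, repellers are born in a subcritical Hopf bifurcation of the local modes, and the last stable large cycle is destroyed by collision with a repeller. For weak dissipation, the maximal number of cycles is three and all transitions are determined.

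At $\lambda=0.1$ the band is approximately $0.305<k<0.373$. Theorems 1 and 2 thus prove the cycle counts seen in [4] at $k=0.2$, $0.26$, $0.28$ and $0.4$. The portraits at $k=0.31$ and $0.34$ agree with the limiting thresholds $1/3$ and $k_*$. We have not estimated $\lambda_0$, and the exact number of cycles inside the band for $\lambda\ge\lambda_0$ remains open.

## References

1. A. Pikovsky, M. Rosenblum, J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences*, Cambridge University Press (2001).
2. L. I. Manevitch, M. A. Kovaleva, V. N. Pilipchuk, Non-conventional synchronization of weakly coupled active oscillators, *EPL* **101**, 50002 (2013).
3. M. Kovaleva, V. Pilipchuk, L. Manevitch, Nonconventional synchronization and energy localization in weakly coupled autogenerators, *Phys. Rev. E* **94**, 032223 (2016).
4. M. Kovaleva, L. Manevitch, V. Pilipchuk, Non-conventional phase attractors and repellers in weakly coupled autogenerators with hard excitation, *EPL* **120**, 30007 (2017); arXiv:1706.06857.
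5. I. B. Shiroky, O. V. Gendelman, Modal synchronization of coupled bistable Van der Pol oscillators, arXiv:2008.13451.
6. Y. Wolfovich, O. V. Gendelman, Modal and wave synchronization in coupled self-excited oscillators, arXiv:2410.17219.
7. E.-M. Graefe, C. Liverani, Mean-field approximation for a Bose–Hubbard dimer with complex interaction strength, arXiv:1305.7160.
8. L. A. Cherkas, Dulac function for polynomial autonomous systems on a plane, *Differential Equations* **33**, 692–701 (1997).
9. A. Gasull, H. Giacomini, Effectiveness of the Bendixson–Dulac theorem, arXiv:2101.03874.
10. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer (1983), Chapters 4 and 7.
11. L. Perko, *Differential Equations and Dynamical Systems*, 3rd ed., Springer (2001), Chapter 4.
12. J. K. Hale, Integral manifolds of perturbed differential systems, *Ann. of Math.* **73**, 496–531 (1961).
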